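\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fld}{{\bf k}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\SV}{\tilde{\mathcal S}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Minimal Equations for the Slopes of $n$ Points in the Plane}
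\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slopes of the lines joining $n$ points in the plane satisfy one cubic relation for every four of the points. Martin conjectured that these cubics generate the ideal $I_n$ of all relations. We prove the conjecture in every characteristic other than $2$. It is false in characteristic $2$, where $I_n$ needs exactly one generator for each set of four or more points. Both results come from a formula for the minimal generators of the slope ideal of an arbitrary graph. We also classify the graphs whose slope varieties are defined by cubics, and we prove the count of minimal equations for $\Mbar_{0,n+1}$ predicted by Monin and Rana.
\end{abstract}

\maketitle

\section{Introduction}

Take $n$ points $(x_1,y_1),\dots,(x_n,y_n)$ in the plane over an algebraically closed field $\fld$, no two on a vertical line, and record the slopes $m_{ij}=(y_j-y_i)/(x_j-x_i)$. These $\binom n2$ numbers depend on only $2n-3$ parameters, so they satisfy algebraic relations once $n\ge4$. For four points there is a single relation, a cubic with twelve terms. We determine whether all relations among the slopes of $n$ points follow from these cubics. The answer depends on the characteristic of $\fld$.

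For a simple graph $G$, let $I_G$ be the prime ideal of relations among the slopes $m_e$ of the edges of $G$. Its zero set is Martin's \emph{affine slope variety} $\SV(G)$ \cite{M1}. We write $I_n$ when $G$ is the complete graph $K_n$. A \emph{rigidity circuit} is a minimal nonempty edge set $C$ that splits into two spanning trees of its vertex set $V(C)$. It carries one relation, the \emph{tree polynomial} $\tau(C)$, of degree $|V(C)|-1$. For instance, the \emph{wheel} $W$ with center $0$ and rim $1,2,\dots,k$ is a rigidity circuit, and
\begin{equation}\label{wheel}
\tau(W)=\prod_{i=1}^k(m_{0,i}-m_{i,i+1})-\prod_{i=1}^k(m_{0,i+1}-m_{i,i+1}),
\end{equation}
where the index $k+1$ means $1$. The wheel with $k=3$ is $K_4$. Let $Q_G\subset I_G$ be the ideal generated by the cubics of all copies of $K_4$ in $G$.

The main theorem of \cite{M2} states that the wheel polynomials form a Gr\"obner basis of $I_n$ and that $\SV(K_n)$ is Cohen--Macaulay, and it gives the Hilbert series. Martin conjectured there that the cubics already generate $I_n$, on the strength of computer calculations for $n\le9$. Martin and Wagner \cite{MW} later counted the generators of the initial ideal, which occur in every degree from $3$ to $n-1$. For arbitrary graphs, normality, the Cohen--Macaulay property and a universal Gr\"obner basis follow over $\Cc$ from the work of Berget and Fink on pairs of linear spaces \cite{BF}, and in all characteristics from theorems of Brion \cite{Brion} and of Huang and Larson \cite{HL}. These results use every rigidity circuit, and do not say which ones are redundant in $I_G$. The recent paper of Koefler, Ventura and Yu \cite{KVY} still has cubic generation only for $n\le 9$.

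To state our main theorem, let $G[U]$ be the subgraph induced on a set $U$ of vertices, and let $Z(U)$ be its cycle space over $\fld$. For $|U|\ge2$ put
\begin{equation}\label{TU}
T(U)=\ext^{|U|-1}Z(U)\Big/\sum_{U'\subsetneq U,\ |U'|\ge2}\ext^{|U'|-1}Z(U')\wedge\ext^{|U|-|U'|}Z(U).
\end{equation}
We write $\mm$ for the ideal generated by the variables, $[a,b]$ for $\{a,a+1,\dots,b\}$, and $K_p^-$ for $K_p$ with one edge removed.

\begin{theorem}\label{main}
Let $n\ge4$, and let $G$ be any graph.
\begin{enumerate}
\item[(i)] If $\chr\fld\ne2$, then the $\binom n4$ cubics $\tau(K_4)$ minimally generate $I_n$.
\item[(ii)] Suppose that $\chr\fld=2$. For each $U\subset[1,n]$ with $|U|\ge4$, choose any one wheel with vertex set $U$. The tree polynomials of these wheels minimally generate $I_n$. In particular, the cubics do not generate $I_n$ for any $n\ge5$.
\item[(iii)] In every characteristic, $\sqrt{Q_G}=I_G$ if and only if
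\begin{equation}\label{star}
\begin{array}{l}
\text{$G$ has no induced $K_5^-$, and $G[V(C)]$ is chordal}\\
\text{for every rigidity circuit $C$ in $G$.}
\end{array}
\end{equation}
Moreover, $Q_G=I_G$ if and only if \eqref{star} holds and either $\chr\fld\neq2$ or $G$ contains no $K_5$.
\item[(iv)] In every characteristic and every degree $d\ge1$, the minimal generators of $I_G$ are given by
\[
(I_G/\mm I_G)_d\;\cong\;\bigoplus_{|U|=d+1}T(U).
\]
\end{enumerate}
\end{theorem}

Our method also applies to the moduli space of stable rational curves. Keel and Tevelev \cite{KT} embed $\Mbar_{0,n+1}$ in $\Pp^1\times\dots\times\Pp^{n-2}$. After we add a factor $\Pp^0$, the curve with marked points $\infty,x_1,\dots,x_n$ is sent to the point with coordinates
\begin{equation}\label{kapranov}
[m_{1j}:\dots:m_{j-1,j}]=\Big[\frac1{x_j-x_1}:\dots:\frac1{x_j-x_{j-1}}\Big],\qquad 2\le j\le n;
\end{equation}
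see \cite[\S2.3]{GGL}. Let $P_n$ be the multihomogeneous prime ideal of the image. Monin and Rana \cite{MR} found cubics in $P_n$, and Gillespie, Griffin and Levinson \cite{GGL} proved that these define the image as a scheme. They do not generate $P_n$ in general. The count in the next theorem is the one predicted in \cite[Conjecture~4.3]{MR}.

\begin{theorem}\label{moduli}
In every characteristic, $P_n$ is minimally generated by $\binom n{d+1}$ polynomials of degree $d$ for each $d\in[3,n-1]$, given explicitly in \eqref{fU}. It is the ideal of highest-weight forms of $I_n$ when $m_{ij}$ has weight $\max(i,j)$.
\end{theorem}

A further consequence concerns the \emph{pentad variety} of \cite{KVY}, the closure of the set of coordinatewise ratios $z_{ij}=q_{ij}/p_{ij}$ of the Pl\"ucker vectors of two complex $2\times N$ matrices. For each five indices, a signed sum of the twelve $5$-cycles in the $z_{ij}$, called a \emph{pentad}, vanishes on it. Koefler, Ventura and Yu proved the following statement for $N\le10$, and up to radical for all $N$ \cite[\S1]{KVY}.

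\begin{corollary}\label{pentad}
For every $N\ge5$, the saturation of the ideal of pentads by $\prod z_{ij}$ is the prime ideal of the pentad variety.
\end{corollary}

Section~\ref{prelim} introduces a setting that covers both $I_G$ and $P_n$, and collects the known results that we use. Sections~\ref{canonical} and~\ref{generators} prove a general form of Theorem~\ref{main}(iv). Martin's determinants give a surjection from the spaces $T(U)$ onto the minimal generators. To show that it is injective, we turn each linear functional on $T(U)$ into a syzygy of the canonical module, written with explicit differential forms. This step is modeled on the geometric method for syzygies \cite[Chapter~5]{Weyman}, which is also used in \cite{BF}, and on duality for Koszul cohomology \cite{Green}.

The remaining arguments are combinatorial. In Section~\ref{cycles} we compute $T(U)$ for complete graphs in terms of Hamiltonian cycles. Section~\ref{cubic} treats condition \eqref{star}, and Section~\ref{degeneration} treats $P_n$. The proofs are assembled in Section~\ref{proofs}.

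\section{Preliminaries: Ratios of Linear Forms}\label{prelim}

Let $E$ be a nonempty finite set. Let $X$ and $Y$ be vector spaces of dimensions $r$ and $s$, spanned by nonzero vectors $x_e$ and $y_e$ indexed by $e\in E$. We view these vectors as linear forms on $(X\oplus Y)^*$, and set
\[
R=\fld[m_e:e\in E],\qquad A=\fld[y_e/x_e:e\in E]=R/I,
\]
where $m_e$ maps to $y_e/x_e$. The ideal $I$ is prime and homogeneous.

For $F\subset E$, let $r(F)$ and $s(F)$ be the dimensions of the spans of $\{x_e\}_{e\in F}$ and $\{y_e\}_{e\in F}$. Write $x_F=\prod_{e\in F}x_e$ and $m_F=\prod_{e\in F}m_e$. An \emph{$x$-basis} of $F$ is a subset indexing a basis of the first span, and a \emph{$y$-basis} is defined likewise. A \emph{flat} is a set of the form $\{e:x_e\in X'\}$ for a subspace $X'\subset X$. Put
\[
Z(F)=\Big\{z\in\fld^F:\sum z_ey_e=0\Big\}\subset\fld^E,\qquad Z=Z(E),
\]
so that $\dim Z(F)=|F|-s(F)$.

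For $z\in Z$ let $M(z)=\sum z_em_e\otimes x_e\in R\otimes X$. For nonempty $F$, fix a basis of the span of $\{x_e\}_{e\in F}$ and define
\[
\mu_F:\ext^{r(F)}Z(F)\to R_{r(F)},\qquad z_1\wedge\dots\wedge z_{r(F)}\mapsto\det\big(M(z_1),\dots,M(z_{r(F)})\big).
\]
The image lies in $I$. Indeed, if we substitute $m_e=y_e(p)/x_e(p)$ for a general point $p$, then each $M(z_i)$ becomes a linear form vanishing at $p$, and these forms lie in a proper subspace of the span. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\mu_F(z_1\wedge\dots\wedge z_{r(F)})=\sum_{B}\det(z_{i,e})_{e\in B}\,\det(x_e)_{e\in B}\;m_B,
\end{equation}
where $B$ runs over the $x$-bases of $F$.

A \emph{circuit} is a minimal nonempty set $C$ with $|C|\ge r(C)+s(C)$, or equivalently with $\dim Z(C)\ge r(C)$. Minimality forces equality. We let $\tau(C)$ be the image under $\mu_C$ of a generator of $\ext^{r(C)}Z(C)$; it is defined up to a nonzero scalar. A set is \emph{independent} if it contains no circuit.

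\begin{example}\label{families}
Let $E$ be the edge set of a graph $G$ whose vertices are integers, and put $x_{ij}=x_j-x_i$ for $i<j$. We use two choices of numerators.

In the \emph{slope family}, $y_{ij}=y_j-y_i$. Then $I=I_G$, the space $Z(F)$ is the cycle space of $F$, and the circuits are the rigidity circuits. The determinant $\tau(C)$ is the one defining the tree polynomial in \cite[\S2]{M2}.

In the \emph{Kapranov family}, $y_{ij}=t_j$ for $i<j$, where the $t_j$ are independent variables. For $G=K_n$ we get $I=P_n$, by \eqref{kapranov}.
\end{example}

Over $\Cc$, the next proposition is contained in \cite[Theorem~3.1]{Bernstein} and \cite{BF}. Since we need characteristic $2$, we explain how it follows from results valid over any algebraically closed field.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] A set $D\subset E$ is independent if and only if the $m_e$ with $e\in D$ are algebraically independent in $A$.
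\item[(b)] The polynomials $\tau(C)$ form a universal Gr\"obner basis of $I$. In particular they generate $I$, and every monomial initial ideal of $I$ is squarefree.
\item[(c)] The ring $A$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{proposition}

\begin{proof}
Every subset $C'$ of a circuit $C$ has $|C'|\le r(C')+s(C')$. By the matroid union theorem \cite{Oxley}, $C$ is the disjoint union of an $x$-basis $B$ and a $y$-basis of $C$. The coefficient of $m_B$ in \eqref{CB} is then nonzero. Hence $\tau(C)\ne0$, and $C$ is algebraically dependent.

Conversely, let $D$ be independent. At the generic point $p$, the logarithmic differential of $y_e/x_e$ is $y_e/y_e(p)-x_e/x_e(p)$. It spans the intersection of the plane $\langle x_e,y_e\rangle$ with the generic hyperplane $p^\perp$. By a theorem of Lov\'asz (\cite{Lovasz}; see \cite[Theorem~3.2]{Tanigawa}), these lines for $e\in D$ span a space of dimension $\min\sum_i(r(D_i)+s(D_i)-1)$, the minimum being over partitions of $D$ into nonempty sets $D_i$. This number is $|D|$. So the differentials are linearly independent, which proves (a).

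By (a), the polynomial $\tau(C)$ involves every variable of $C$. We now use \cite[Theorem~1.1]{HL}, which holds over any field as noted there. Suppose that nonzero polynomials with only squarefree monomials vanish on an irreducible variety in $\Aa^E$, and that every maximal set of variables containing the variable set of none of them is a transcendence basis. That theorem says that the polynomials form a universal Gr\"obner basis, and that all multidegrees of the closure in $(\Pp^1)^E$ are $0$ or $1$. This gives (b). An irreducible subvariety of $(\Pp^1)^E$ with such multidegrees is normal and Cohen--Macaulay \cite[Theorem~1]{Brion}, which gives (c).
\end{proof}

\section{The Canonical Module}\label{canonical}

Let $c=|E|-\dim A$, and let $\omega=\Ext^c_R(A,R(-|E|))$ be the graded canonical module of $A$. Because $A$ is normal, $\omega$ is the module of rational differential forms of top degree on $\Spec A$ that are regular at every prime of height one. Here $m_e$ and $dm_e$ have degree $1$. Because $A$ is Cohen--Macaulay, its Castelnuovo--Mumford regularity is
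\begin{equation}\label{regformula}
\reg A=\dim A-\min\{j:\omega_j\ne0\}.
\end{equation}
In this section we bound the lowest degree of $\omega$ and construct forms that attain the bound.

\begin{lemma}\label{reglemma}
We have $\reg A\le r-1$.
\end{lemma}

\begin{proof}
Suppose first that $s\ge2$ and that every pair $(x_e,y_f)$ with $e,f\in E$ occurs as $(x_g,y_g)$ for some $g\in E$. Fix $e_0\in E$ and a basis $y_{f_1},\dots,y_{f_s}$ of $Y$, and put $u_a=y_{f_a}/x_{e_0}$. The ring $S_0=\fld[x_e/x_f:e,f\in E]$ is smooth of dimension $r-1$, and $A$ is contained in the polynomial ring $S=S_0[u_1,\dots,u_s]$. For each $a$, inverting the elements $y_{f_a}/x_e$ ($e\in E$) turns $A$ into $S[1/u_a]$. Hence $\dim A=r+s-1$, and every element of $\omega$ is regular on $\Spec S$ outside $\{u_1=\dots=u_s=0\}$. That set has codimension at least $2$, so the form is regular on all of $\Spec S$. It is therefore divisible by $du_1\wedge\dots\wedge du_s$ and has degree at least $s$. Now apply \eqref{regformula}.

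In general, enlarge $E$, and $Y$ if necessary, to obtain a family of this kind with the same space $X$. Let $A'=R'/I'$ be its ring, so that $I=I'\cap R$. For an elimination order we have $\ini(I)=\ini(I')\cap R$. Both ideals are squarefree, and the simplicial complex of the first is an induced subcomplex of that of the second. By Hochster's formula,
\[
\reg A\le\reg R/\ini(I)\le\reg R'/\ini(I').
\]
Passing to a squarefree initial ideal does not change the regularity, by the theorem of Conca and Varbaro \cite{CV}. So the last term equals $\reg A'\le r-1$.
\end{proof}

Let $\Pp=\Pp^{r+s-1}$ be the projective space whose linear forms are $X\oplus Y$, and let $\Omega$ be a nonzero section of the trivial bundle $\omega_\Pp(r+s)$. If $|D|=r+s$, then $\Omega/x_D$ is a rational form of top degree on $\Pp$. Call $D\subset E$ \emph{admissible} if $|D|=r+s$, $s(D)=s$, and
\begin{equation}\label{adm}
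|D'|<r(D')+s(D')\quad\text{whenever $\emptyset\ne D'\subset D$ and $r(D')<r$.}
\end{equation}
These conditions force $r(D)=r$.

\begin{lemma}\label{formlemma}
Let $D$ be admissible. Then the map $\Pp\dashrightarrow\Spec A$ given by the ratios $y_e/x_e$ is birational, and $\Omega/x_D\in\omega_s$.
\end{lemma}

\begin{proof}
We have $\dim Z(D)=r$, so we may choose $e\in D$ with $\dim Z(D-e)=r-1$. Together with \eqref{adm}, this shows that $D-e$ is independent. Thus $\dim A=r+s-1=\dim\Pp$. The generic fiber of our map is an open subset of the linear space $\{y_f=m_fx_f:f\in E\}$ over the fraction field of $A$. Having dimension zero, it is a single rational point. So the map is birational.

Scaling $Y$ by $\lambda$ multiplies each $m_e$ by $\lambda$ and $\Omega/x_D$ by $\lambda^s$. The form therefore has degree $s$, and it remains to check that it is regular at each height-one prime of $A$. Let $\nu$ be the valuation of such a prime. Choose $e_0\in D$ with $\nu(x_e/x_{e_0})\ge0$ for all $e\in D$, and put
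\[
D_j=\{e\in D:\nu(x_e/x_{e_0})\ge j\}\qquad(j\ge1).
\]
The vector $x_{e_0}$ is not in the span of $\{x_e\}_{e\in D_1}$, so $r(D_j)<r$ for all $j$. Choose an $x$-basis $B$ of $D$ containing $e_0$, and a $y$-basis $B'$ of $D$, such that $|B\cap D_j|=r(D_j)$ and $|B'\cap D_j|=s(D_j)$ for all $j$. In the chart $x_{e_0}=1$ we have $dy_e=x_e\,dm_e+m_e\,dx_e$. Hence, up to a nonzero constant,
\[
\frac{\Omega}{x_D}=\frac{x_Bx_{B'}}{x_D}\,\eta,\qquad
\eta=\bigwedge_{e\in B-e_0}d\log\frac{x_e}{x_{e_0}}\ \wedge\bigwedge_{e\in B'}dm_e .
\]
The first factor has valuation
\begin{equation}\label{valsum}
\sum_{j\ge1}\big(r(D_j)+s(D_j)-|D_j|\big).
\end{equation}
If $D_1$ is empty, then every $x_e/x_{e_0}$ with $e\in D$ is a unit, and both factors are regular. Otherwise \eqref{valsum} is at least $1$, by \eqref{adm}. Each logarithmic differential is a regular form plus a constant multiple of $d\pi/\pi$, where $\pi$ is a uniformizer. So $\eta$ has at most a simple pole, and the product is again regular.
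\end{proof}

\section{Minimal Generators as Exterior Products}\label{generators}

For a nonempty flat $F$, define
\[
T(F)=\ext^{r(F)}Z(F)\Big/\sum_{F'}\ext^{r(F')}Z(F')\wedge\ext^{r(F)-r(F')}Z(F),
\]
where $F'$ runs over the nonempty flats properly contained in $F$. Let $\rho_F$ be the homomorphism from $R$ to $\fld[m_e:e\in F]$ that sets the other variables to zero. By \eqref{CB}, it fixes the image of $\mu_D$ if $D\subset F$ and kills that image otherwise. By Proposition~\ref{known}(b), it maps $I$ into the ideal of the subfamily indexed by $F$.

\begin{theorem}\label{general}
For each $d\ge1$, the maps $\mu_F$ induce an isomorphism
\[
\bigoplus_{F\text{ a flat},\ r(F)=d}T(F)\;\longrightarrow\;(I/\mm I)_d .
\]
\end{theorem}

\begin{proof}
Let $F'\subsetneq F$ be nonempty flats and let $\alpha\in\ext^{r(F')}Z(F')$. Expanding a block triangular determinant gives
\begin{equation}\label{block}
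\mu_F(\alpha\wedge\beta)\in\mm\cdot\mu_{F'}(\alpha)
\end{equation}
for every $\beta$ of complementary degree. So the map is well defined. It is surjective because each $\tau(C)$ lies in the image of $\mu_F$, where $F$ is the smallest flat containing $C$.

To prove injectivity we apply $\rho_F$, which kills the contributions of the other flats of rank $d$. This reduces us to the case $F=E$. It is thus enough to show that
\[
\dim(I/\mm I)_r\ge\dim T(E),
\]
and we may assume that $T(E)\ne0$.

Put $b=\dim Z-r=|E|-r-s$, and identify $\ext^{b+r}Z$ with $\fld$. Every linear functional $\phi$ on $T(E)$ has the form $\phi(\alpha)=\zeta\wedge\alpha$ for a unique $\zeta\in\ext^bZ$. Write $\zeta=\sum_{|S|=b}\zeta_S\,{\bf e}_S$ in the standard basis of $\ext^b\fld^E$.

We claim that if $\zeta_S\ne0$, then $D=E\sm S$ is admissible. The projection $Z\to\fld^S$ has kernel $Z(D)$, and its $b$th exterior power does not kill $\zeta$. So the projection is onto, $\dim Z(D)=r$, and $\phi$ is nonzero on $\ext^rZ(D)$. In particular $s(D)=s$. Suppose that some $D'$ violates \eqref{adm}, and let $F'\neq E$ be the smallest flat containing it. Then $Z(D)$ has a basis with $r(F')$ members in $Z(F')$. Hence $\ext^rZ(D)$ is zero in $T(E)$, a contradiction. This proves the claim.

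Admissible sets therefore exist, so $\dim A=r+s-1$ and $b=c-1$. By Lemma~\ref{formlemma} we may define
\[
\xi_\phi=\sum_S\zeta_S\,{\bf e}_S\otimes\frac{x_S\,\Omega}{x_E}\ \in\ \ext^{c-1}\fld^E\otimes\omega_s .
\]
The map $\phi\mapsto\xi_\phi$ is linear and injective. Since $m_ex_e=y_e$, the coefficient of ${\bf e}_{S'}$ in the Koszul boundary of $\xi_\phi$ is
\[
\Big(\sum_{e\notin S'}\pm\zeta_{S'+e}\,y_e\Big)\frac{x_{S'}\,\Omega}{x_E}.
\]
This vanishes, because the vector $(\pm\zeta_{S'+e})_e$ is a contraction of $\zeta$ and so lies in $Z$. Thus $\xi_\phi$ is a cycle. There are no nonzero boundaries in its degree, since $\omega_{s-1}=0$ by Lemma~\ref{reglemma} and \eqref{regformula}. As $c-1+s=|E|-r$, we obtain
\[
\dim T(E)\le\dim\Tor^R_{c-1}(\omega,\fld)_{|E|-r}=\dim\Tor_1^R(A,\fld)_r=\dim(I/\mm I)_r .
\]
The first equality holds because the minimal resolution of $\omega$ is the dual of that of the Cohen--Macaulay ring $A$.
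\end{proof}

We now specialize to graphs. For either family of Example~\ref{families}, let $E(U)$ be the edge set of $G[U]$, put $Z(U)=Z(E(U))$, and define $T(U)$ by \eqref{TU}. We will use the following consequence of the pigeonhole principle:
\begin{equation}\label{pigeon}
\begin{array}{l}
\text{if $d>\sum_i(d_i-1)$, then $\ext^d(Z_1\oplus\dots\oplus Z_p)$ lies in}\\[2pt]
\text{the ideal generated by the spaces $\ext^{d_i}Z_i$.}
\end{array}
\end{equation}

\begin{corollary}\label{graphcor}
For both families, $(I/\mm I)_d\cong\bigoplus_{|U|=d+1}T(U)$.
\end{corollary}

\begin{proof}
In both families, $Z(F)$ is the direct sum of the corresponding spaces for the connected components of $F$. The connected flats are the sets $E(U)$ with $G[U]$ connected, and such a flat has rank $|U|-1$. By \eqref{pigeon}, a disconnected flat $F$ has $T(F)=0$, and the relations that it imposes on larger flats follow from those of its components. The same holds for a set $U$ with $G[U]$ disconnected. So $T(U)=T(E(U))$ when $G[U]$ is connected, and all other summands vanish on both sides.
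\end{proof}

\section{Wheels and Hamiltonian Cycles}\label{cycles}

Let $G$ be the complete graph on $[0,k]$, and write $T=T([0,k])$. In both families $\dim Z=\binom k2$. So $T=0$ for $k\le2$ and $\dim T=1$ for $k=3$. We assume from now on that $k\ge3$.

For $i<j$, let $[ij]=-[ji]$ be the basis vector of $\fld^E$ indexed by the edge $ij$. A basis of $Z$ is given by the following vectors, for $1\le i<j\le k$:
\[
\theta_{ij}=[0i]+[ij]+[j0]\quad\text{(slope family)},\qquad
\theta_{ij}=[ij]-[0j]\quad\text{(Kapranov family)}.
\]
Put $\theta_{ji}=-\theta_{ij}$, and let $\epsilon_{ij}$ be the dual basis. For a graph $\Gamma$ on $[1,k]$, we write $\theta_\Gamma$ and $\epsilon_\Gamma$ for the exterior products over its edges, which are defined up to sign. A \emph{Hamiltonian cycle} will mean a cycle with vertex set $[1,k]$. An \emph{ear} of $U\subset[1,k]$ is a path with two distinct ends in $U$ whose set of interior vertices is $[1,k]\sm U$.

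\begin{lemma}\label{hamlemma}
In both families, $T$ is the quotient of $\ext^kZ$ by the span of
\begin{enumerate}
\item[(a)] the monomials $\theta_\Gamma$ for which $\Gamma$ is not a Hamiltonian cycle, and
\item[(b)] the products $\alpha\wedge\theta_\Gamma$, where $U\subset[1,k]$, $\alpha\in\ext^{|U|-1}Z(U)$, and $\Gamma$ is an ear of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\in U$, then $Z(U)$ is spanned by the $\theta_{ij}$ with $i,j\in U$. The proper subsets containing $0$ therefore kill exactly those $\theta_\Gamma$ in which some $p$ vertices, $0<p<k$, carry at least $p$ edges. A graph with $k$ vertices and $k$ edges contains a cycle, so these are the monomials in (a).

Let $0\notin U$, and consider a relation $\alpha\wedge\theta_\Gamma$ with $\Gamma$ arbitrary. It is nonzero modulo (a) only if $\Gamma$ is obtained from a Hamiltonian cycle by deleting $|U|-1$ edges inside $U$. The deleted edges form a spanning path of $U$, so $\Gamma$ is an ear.
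\end{proof}

For the rest of this section we work with the slope family. If $H$ is a Hamiltonian cycle, then the factors of $\theta_H$ form a basis of the cycle space of the wheel $W$ with center $0$ and rim $H$. Hence $\mu_E(\theta_H)=\tau(W)$, up to a nonzero scalar.

\begin{proposition}\label{complete}
Let $k\ge4$. If $\chr\fld\ne2$, then $T=0$. If $\chr\fld=2$, then $\dim T=1$, and all Hamiltonian cycles have the same nonzero class.
\end{proposition}

\begin{proof}
Let $h(v_1,\dots,v_k)$ be the class of $\theta_{v_1v_2}\wedge\dots\wedge\theta_{v_kv_1}$ in $T$. For a four-element set $U=\{a,b,c,d\}\subset[1,k]$, take
\[
\alpha=(\theta_{ab}+\theta_{bc}+\theta_{ca})\wedge(\theta_{ab}+\theta_{bd}+\theta_{da})\wedge(\theta_{ac}+\theta_{cd}+\theta_{da})\in\ext^3Z(U).
\]
The terms of $\alpha$ that are spanning paths from $a$ to $b$ add up to
\[
-\,\theta_{ac}\wedge\theta_{cd}\wedge\theta_{db}\;-\;\theta_{ad}\wedge\theta_{dc}\wedge\theta_{cb}.
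\]
Multiplying $\alpha$ by an ear from $b$ to $a$ gives
\[
h(a,c,d,b,v_5,\dots,v_k)=-h(a,d,c,b,v_5,\dots,v_k).
\]
A cyclic shift of the arguments multiplies $h$ by the constant $(-1)^{k-1}$. So every adjacent transposition negates $h$, and every permutation multiplies $h$ by its sign. In particular
\[
h(v_1,v_k,\dots,v_2)=(-1)^{\binom{k-1}2}h(v_1,v_2,\dots,v_k).
\]
But the product on the left is obtained from the one on the right by negating all $k$ factors and reversing their order. This multiplies it by $(-1)^{k+\binom k2}$. The two exponents differ by $2k-1$, so $2h=0$. This settles the case $\chr\fld\ne2$.

Now let $\chr\fld=2$, and let $\phi$ be the sum of $\epsilon_H$ over all Hamiltonian cycles $H$. We must show that $\phi$ kills the relations (b). Let $\Gamma$ be an ear of $U$ with ends $a$ and $b$. We may assume that $|U|\ge3$. Then $\phi(\alpha\wedge\theta_\Gamma)=\psi(\alpha)$, where $\psi$ is the sum of $\epsilon_P$ over all spanning paths
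\[
P=(b=p_1,p_2,\dots,p_l,a)
\]
of $U$. On $Z(U)$ we have $\epsilon_{p_la}=\sum_{i<l}\epsilon_{p_lp_i}$. Make this substitution in each $\epsilon_P$. The term with $i=l-1$ vanishes, so $\psi$ becomes a sum over pairs consisting of a spanning path $(p_1,\dots,p_l)$ of $U-a$ that starts at $b$, and a chord $p_lp_i$ with $i\le l-2$. Match such a pair with the path $(p_1,\dots,p_i,p_l,p_{l-1},\dots,p_{i+1})$ and its chord $p_{i+1}p_i$. This is Thomason's lollipop rotation \cite{Thomason}. It is an involution without fixed points that preserves the edge set. So the terms cancel in pairs, and $\psi$ vanishes on $Z(U)$.
\end{proof}

The extra generators in characteristic $2$ do not affect the zero set.

\begin{lemma}\label{square}
In every characteristic, $\sqrt{Q_{K_n}}=I_n$.
\end{lemma}

\begin{proof}
Let $k\ge4$, and let $J$ be the ideal generated by the ideals $I_{G[U]}$ with $U\subsetneq[0,k]$. By \eqref{block}, $\mu_E$ induces a map $T\to R/J$. By Proposition~\ref{complete}, all the $\theta_H$ have the same image $\tau\in R/J$, and by Corollary~\ref{graphcor} this element generates $I/J$. By induction it suffices to prove that $\tau^2=0$.

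Given $i\ne j$ in $[1,k]$, choose a Hamiltonian cycle $H$ that avoids the edge $ij$. Let $z_0=\theta_{ij}$, and let $z_1,\dots,z_k$ be the factors of $\theta_H$. Cramer's rule gives
\[
\sum_{l=0}^k(-1)^l\mu_E(z_0\wedge\dots\wedge\widehat{z_l}\wedge\dots\wedge z_k)\,M(z_l)=0 .
\]
For $l\ge1$ the product is not a Hamiltonian cycle, so its image lies in $J$. Thus every coordinate of $M(\theta_{ij})$ annihilates $\tau$. Since $\tau$ is a determinant in such coordinates, $\tau^2=0$.
\end{proof}

\begin{example}
The failure of cubic generation for $n=5$ can be checked by hand. By \cite[Theorem~1.1]{M2}, the Hilbert series of $R/I_5$ is
\[
\frac{1+3t+6t^2+5t^3}{(1-t)^7}=\frac{1-5t^3+9t^5-5t^6}{(1-t)^{10}},
\]
so $(I_5)_4$ has dimension $50$. The five cubics can generate this space only if they have no linear syzygy. In characteristic $2$, the cubic $\tau(K_4)$ is the sum of the twelve spanning paths of $K_4$. Every tree on five vertices has either zero or two leaves whose removal leaves a path. Therefore
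\[
\sum_{v=1}^5\Big(\sum_{w\ne v}m_{vw}\Big)\,\tau(K_5-v)=0 .
\]
\end{example}

\section{Slope Varieties Defined by Cubics}\label{cubic}

In this section $G$ is an arbitrary graph, with the slope family. We need one standard fact. The maximal cliques of a chordal graph can be arranged in a tree so that those containing any given vertex form a subtree \cite{Gavril}. If the graph is not complete, then cutting an edge of this tree expresses the graph as the union of two proper induced subgraphs. These meet in the intersection of two distinct maximal cliques, and the two cliques contain a pair of nonadjacent vertices. Consequently:
\begin{equation}\label{chordal}
\begin{array}{l}
\text{a noncomplete chordal graph with no induced $K_p^-$ is the union of}\\
\text{two proper induced subgraphs meeting in a clique of size $\le p-3$.}
\end{array}
\end{equation}

\begin{proposition}\label{sufficient}
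If $G$ satisfies \eqref{star}, then $I_G$ is generated by the ideals of the complete subgraphs of $G$.
\end{proposition}

\begin{proof}
Suppose that $T(U)\ne0$. By Corollary~\ref{graphcor}, $I_{G[U]}$ has a minimal generator of degree $|U|-1$. So $U$ is the vertex set of a rigidity circuit, and $G[U]$ is chordal. If $G[U]$ is not complete, then \eqref{chordal} writes it as $G[U_1]\cup G[U_2]$, where $U_1\cap U_2$ is a clique with at most two vertices. Then $Z(U)=Z(U_1)\oplus Z(U_2)$ and $|U|-1>(|U_1|-2)+(|U_2|-2)$. By \eqref{pigeon}, $T(U)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{necessary}
If $\sqrt{Q_G}=I_G$, then $G$ satisfies \eqref{star}.
\end{proposition}

\begin{proof}
The map $\rho_{E(U)}$ sends $Q_G$ onto $Q_{G[U]}$ and fixes $I_{G[U]}$. So the hypothesis passes to induced subgraphs.

Consider $K_5^-$ with the edge $45$ missing. Both of its cubics vanish on the linear space $m_{12}=m_{13}=m_{23}$, because the row $M(z)$ of the triangle $123$ vanishes there. This space has dimension $7$. It is not contained in $\SV(K_5^-)$, which is a different irreducible variety of dimension $7$. Hence $G$ has no induced $K_5^-$.

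Now let $C$ be a rigidity circuit in $G$. We may assume that $G$ has vertex set $V=V(C)$. Choose a maximal set $U\subset V$ such that $|U|\ge2$, the graph $G[U]$ is chordal, and $\dim\SV(G[U])=2|U|-3$. Such sets exist, since an edge is one. Suppose that $U\ne V$.

We claim that no triangle has exactly two vertices in $U$. Otherwise there is a vertex $v\notin U$ whose set $N$ of neighbors in $U$ contains an edge. If $N$ were a clique, then $U+v$ would contradict the maximality of $U$. So $N$ is not a clique, and $|N|\ge3$. The graph $G[N]$ is chordal, and it has no induced $K_4^-$ because $G$ has no induced $K_5^-$. By \eqref{chordal}, $G[N]=G[N_1]\cup G[N_2]$ for proper subsets $N_1,N_2$ with $|N_1\cap N_2|\le1$. Choose $w_1\in N_1\sm N_2$, $w_2\in N_2\sm N_1$, and a third vertex $w_3\in N$, which we take to be the common vertex if there is one.

Place the vertices of $U$ at general points of the plane, and draw a general line through each $w_j$. Each $N_i$ contains at most two of the $w_j$, so we can choose a point $p_i$ on the corresponding lines, not vertically aligned with any point of $U$. For $w\in N_i$, give the edge $vw$ the slope of the line from $p_i$ to $w$. This is consistent on $N_1\cap N_2$. Every $K_4$ in $G[U+v]$ lies in $U$, in $N_1+v$ or in $N_2+v$, so all the cubics vanish on these slopes. The three slopes $m_{vw_j}$ were chosen freely. Hence the zero set of $Q_{G[U+v]}$ has dimension at least $2|U|$, whereas $\dim\SV(G[U+v])\le2|U|-1$. This contradiction proves the claim.

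It follows that each $K_4$ has either all or none of its edges in $E(U)$. So $\SV(G)$, being the zero set of $Q_G$, is a product of varieties in $\Aa^{E(U)}$ and $\Aa^{E\sm E(U)}$. By Proposition~\ref{known}(a), every circuit lies in $E(U)$ or in its complement. As $C$ spans $V$, it lies in the complement. Then
\[
\dim\SV(G)\ge(2|U|-3)+(2|V|-3)>2|V|-3,
\]
which is impossible. Thus $U=V$ and $G[V(C)]$ is chordal.
\end{proof}

\section{The Equations of $\Mbar_{0,n+1}$}\label{degeneration}

We return to the notation of Section~\ref{cycles}, this time for the Kapranov family. For $U\subset[1,k]$, the space $Z(U)$ is spanned by the differences $\theta_{ij}-\theta_{i'j}$ with $i,i',j\in U$ and $i,i'<j$. Thus, for each $j\in U$,
\begin{equation}\label{colsum}
\sum_{i\in U,\ i<j}\epsilon_{ij}=0\quad\text{on }Z(U).
\end{equation}
Call a Hamiltonian cycle \emph{unimodal} if both of its arcs from $1$ to $k$ are increasing.

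\begin{lemma}\label{reversal}
Let $a,v_1,\dots,v_p,b$ be distinct consecutive vertices of a Hamiltonian cycle $H$, with $p\ge2$. Suppose that $a$ is the smallest of them and that $b<v_1$. If $v_p<b$, then $\theta_H=0$ in $T$. If $v_p>b$, then $\theta_H=\pm\theta_{H'}$ in $T$, where $H'$ is obtained by reversing $v_1,\dots,v_p$.
\end{lemma}

\begin{proof}
Let $U=\{a,v_1,\dots,v_p,b\}$, let $\Gamma$ be the rest of $H$, and put
\[
\alpha=(\theta_{av_1}-\theta_{bv_1})\wedge\bigwedge_{ij}(\theta_{ij}-\theta_{aj})\in\ext^{|U|-1}Z(U),
\]
where $ij$, with $i<j$, runs over the edges of the path $v_1,\dots,v_p,b$. Only the terms of $\alpha$ that are spanning paths from $a$ to $b$ contribute to the relation $\alpha\wedge\theta_\Gamma=0$. Such a term has exactly one edge at $a$. If it takes $\theta_{av_1}$ from the first factor, it is the original path. Otherwise it takes $\theta_{bv_1}$ and replaces exactly one edge $ij$ by $aj$. Then $b$ gains an edge and $i$ loses one, so $i=b$ and $j=v_p$. This is possible precisely when $v_p>b$, and it gives the reversed path.
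\end{proof}

\begin{proposition}\label{kapprop}
For the Kapranov family and every $k\ge3$, the space $T$ is one-dimensional, spanned by the cycle $1,2,\dots,k$.
\end{proposition}

\begin{proof}
Suppose that $H$ is not unimodal. Then some vertex $b\ne1$ has neighbors $v>w>b$. Walk from $b$ through $v$ to the first vertex $a<b$. This gives a segment $a,v_1,\dots,v_p,b,w$ with $v_p=v$ and all $v_i>b$. By Lemma~\ref{reversal} if $p\ge2$, and trivially if $p=1$, we may replace it by $a,v_p,\dots,v_1,b,w$. Since $b<w<v_p$, the lemma applied to this longer segment gives $\theta_H=0$.

Suppose that $H$ is unimodal. For $c\in[3,k-1]$, the vertices $[c,k]$ form a segment with $c$ at one end, and $c-1$ is adjacent to one of its ends. Lemma~\ref{reversal} allows us to reverse the segment. Doing so when necessary for $c=3,\dots,k-1$ in turn, we reach the cycle $1,2,\dots,k$. This cycle therefore spans $T$.

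It remains to construct a nonzero functional on $T$. For $1\le a<c\le k-1$, define $q(a,c)$ by descending induction on $c$:
\[
q(a,k-1)=\epsilon_{k-1,k}\wedge\epsilon_{a,k},\qquad
q(a,c)=\epsilon_{c,c+1}\wedge q(a,c+1)-\epsilon_{a,c+1}\wedge q(c,c+1).
\]
It is a signed sum of the paths on $\{a\}\cup[c,k]$ that rise from $a$ to $k$ and then fall to $c$. So $\phi=\epsilon_{12}\wedge q(1,2)$ is a signed sum of the unimodal cycles.

If $[c,k]\subset U\subset[1,k]$, then
\begin{equation}\label{qsum}
\sum_{a\in U,\ a<c}q(a,c)=0\quad\text{on }Z(U).
\end{equation}
For $c=k-1$ this is immediate from \eqref{colsum}. For smaller $c$, equation \eqref{colsum} turns the left side into $\epsilon_{c,c+1}\wedge\sum_{a\in U,\,a\le c}q(a,c+1)$, and induction applies.

Let $\Gamma$ be an ear of $U$. The functional $\alpha\mapsto\phi(\alpha\wedge\theta_\Gamma)$ is a signed sum $\psi$ of the $\epsilon_P$, over the spanning paths $P$ of $U$ for which $P\cup\Gamma$ is a unimodal cycle. We must show that $\psi$ vanishes on $Z(U)$. Let $a<c$ be the two smallest elements of $U$. By \eqref{colsum}, $\epsilon_{ac}$ vanishes on $Z(U)$, so we may assume that some such $P$ omits the edge $ac$.

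Then $c$ has no smaller neighbor in $P$. It has one in the cycle, so $c$ is an end of $P$. From $c$ the path rises to $k$ and falls to $a$. It ends there, since the next vertex would be another element of $U$ smaller than $c$. Hence $\Gamma$ falls from $a$ to $1$ and rises to $c$, so that $U=\{a\}\cup[c,k]$. Expanding $\phi$ by the recursion gives $\phi=\sum_{a'<c}\pi_{a'}\wedge q(a',c)$, where $\pi_{a'}$ is a combination of paths on $[1,c]$ with ends $a'$ and $c$. Thus $\psi$ is a scalar multiple of $q(a,c)$, which vanishes on $Z(U)$ by \eqref{qsum}. By Lemma~\ref{hamlemma}, $\phi$ descends to $T$.
\end{proof}

With $x_0=0$ we have $M(\theta_{ij})=(m_{ij}-m_{0j})x_j-m_{ij}x_i$. So the image of the cycle $1,2,\dots,k$ under $\mu_E$ is, up to sign,
\begin{equation}\label{fU}
f=(m_{1k}-m_{0k})\prod_{j=2}^km_{j-1,j}\;-\;m_{1k}\prod_{j=2}^k(m_{j-1,j}-m_{0j}).
\end{equation}
For $U=\{u_0<\dots<u_k\}$, let $f_U$ be obtained from $f$ by replacing each index $i$ with $u_i$.

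\section{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (iv) is Corollary~\ref{graphcor}. For $G=K_n$, the space $T(U)$ is zero when $|U|\le3$ and one-dimensional when $|U|=4$. For larger $U$ it is given by Proposition~\ref{complete}, in which any vertex of $U$ may play the role of $0$. This proves (i) and (ii).

The first assertion of (iii) follows from Propositions~\ref{sufficient} and~\ref{necessary} and Lemma~\ref{square}. Suppose that \eqref{star} holds. If $\chr\fld\ne2$ or $G$ contains no $K_5$, then the ideal of each complete subgraph is generated by cubics, so $Q_G=I_G$ by Proposition~\ref{sufficient}. In the remaining case, (iv) and Proposition~\ref{complete} give a minimal generator of degree $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
By Corollary~\ref{graphcor} and Proposition~\ref{kapprop}, the polynomials $f_U$ with $U\subset[1,n]$ and $|U|\ge4$ minimally generate $P_n$. The highest-weight form of \eqref{wheel} is $(-1)^kf$, so each $f_U$ is the highest-weight form of an element of $I_n$. Conversely, substitute $y_j=\lambda^jt_j$ in the slopes. For $i<j$, the leading term of $m_{ij}$ in $\lambda$ is $\lambda^jt_j/(x_j-x_i)$. Hence the highest-weight form of every element of $I_n$ lies in $P_n$.
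\end{proof}

\begin{proof}[Proof of Corollary~\ref{pentad}]
Put $n=N-1$. The Laurent polynomial ring in the $z_{ij}$ is also the Laurent polynomial ring in the $z_{iN}$ and the elements $m_{ij}=z_{ij}/(z_{iN}z_{jN})$, $i<j\le n$. Since its monomials are $5$-cycles, each pentad is a unit times its specialization at $z_{iN}=1$, $z_{ij}=m_{ij}$.

The matrices with columns $(1,y_1),\dots,(1,y_n),(0,1)$ and $(1,x_1),\dots,(1,x_n),(0,1)$ have Pl\"ucker ratios equal to the slopes and to $1$. So every specialized pentad lies in $I_n$. A pentad on $\{a,b,c,d,N\}$ specializes to a nonzero cubic in the edges of a $K_4$, which must be a scalar multiple of its tree polynomial. By Theorem~\ref{main}(i), the pentads generate the extension of $I_n$ to the Laurent ring. This extension is prime, and so is its contraction, which is the saturation in question. Its zero set is the pentad variety by \cite{KVY}.
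\end{proof}

Theorem~\ref{moduli} explains why the degree $(2n-5)!!$ of $\SV(K_n)$, computed in \cite{M2}, reappears in \cite{CGM} as the sum of the multidegrees of $\Mbar_{0,n+1}$. The two ideals have the same Hilbert series.

Martin also asked whether the wheel polynomials form a universal Gr\"obner basis of $I_n$. For $n\le5$ every rigidity circuit is a wheel, so they do, by Proposition~\ref{known}(b). For $n\ge6$ they do not. The graph $K_{3,3}$ with one edge added is a rigidity circuit containing no wheel, and a Gr\"obner basis for an order that eliminates all other edges must contain a nonzero polynomial in its ten variables.

We have determined only the first step of the minimal free resolution of $R/I_n$. The argument of Theorem~\ref{general} works because each minimal generator lies in the last row of the Betti table of its own flat, and this need not hold for higher syzygies. It is natural to ask whether, in characteristic zero, $\Tor_i^R(R/I_n,\fld)$ vanishes in degrees greater than $3i$ for all $i$ and $n$. Theorem~\ref{main}(i) is the case $i=1$. We also do not know whether any odd characteristic affects the Betti numbers.

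\begin{thebibliography}{99}

\bibitem{BF} A.~Berget and A.~Fink, \emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem{Bernstein} D.~I.~Bernstein, \emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations}, arXiv:2003.10529.

\bibitem{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem{CGM} R.~Cavalieri, M.~Gillespie and L.~Monin, \emph{Projective embeddings of $\Mbar_{0,n}$ and parking functions}, J. Combin. Theory Ser. A \textbf{182} (2021).

\bibitem{CV} A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem{Gavril} F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem{GGL} M.~Gillespie, S.~T.~Griffin and J.~Levinson, \emph{A proof of a conjecture by Monin and Rana on equations defining $\Mbar_{0,n}$}, arXiv:2209.06688.

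\bibitem{Green} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem{HL} D.~Huang and M.~Larson, \emph{Fine multidegrees, universal Gr\"obner bases, and matrix Schubert varieties}, arXiv:2410.02135.

\bibitem{KT} S.~Keel and J.~Tevelev, \emph{Equations for $\Mbar_{0,n}$}, Internat. J. Math. \textbf{20} (2009), 1159--1184.

\bibitem{KVY} J.~Koefler, E.~Ventura and H.~Yu, \emph{From MHV gravity amplitudes and Hodges map to pentad varieties}, arXiv:2611.00864.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem{M1} J.~L.~Martin, \emph{Geometry of graph varieties}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4151--4169.

\bibitem{M2} J.~L.~Martin, \emph{The slopes determined by $n$ points in the plane}, Duke Math. J. \textbf{131} (2006), 119--165.

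\bibitem{MW} J.~L.~Martin and J.~D.~Wagner, \emph{Updown numbers and the initial monomials of the slope variety}, Electron. J. Combin. \textbf{16} (2009), R82.

\bibitem{MR} L.~Monin and J.~Rana, \emph{Equations of $\Mbar_{0,n}$}, arXiv:1703.07439.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Tanigawa} S.~Tanigawa, \emph{Matroids of gain graphs in applied discrete geometry}, arXiv:1207.3601.

\bibitem{Thomason} A.~G.~Thomason, \emph{Hamiltonian cycles and uniquely edge colourable graphs}, Ann. Discrete Math. \textbf{3} (1978), 259--268.

\bibitem{Weyman} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
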